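\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathcal P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Optimal Strategy Length in Water Transport\\ with Arbitrary Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\maketitle

\begin{abstract}
We bound the length of optimal water transport strategies when the tanks have
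different sizes. If an $n$-vertex graph has capacities $m_v\ge1$ with sum $N$,
then the convex hull of its strategy operators is generated by strategies of
length at most $(C\log N)^{n-1}\prod_v m_v$. Every optimal strategy has an
optimal subsequence within this bound, so the bound also holds in the edge-only
model whenever an optimum exists there. For the convex hull, a polynomial
dependence on the capacities is unavoidable: on every graph with a vertex of
degree at least three, capacities $1$ and $\kappa$ can force length
$\kappa/100$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n\ge2$ vertices. Each vertex $v$ is
a tank with a positive \emph{capacity} $m_v$, which we think of as its
cross-section. Only ratios of capacities matter, so we assume $m_v\ge1$ and
write
\[
 m(S)=\sum_{v\in S}m_v,\qquad N=m(V).
\]
An \emph{averaging operation} opens the pipes inside a connected set
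$S\subseteq V$. It sends a vector of water levels $z\in\R^V$ to $A_Sz$, where
\[
 (A_Sz)_v=
 \begin{cases}
 m(S)^{-1}\sum_{u\in S}m_uz_u,&v\in S,\\
 z_v,&v\notin S.
 \end{cases}
\]
A \emph{strategy} $\sigma=(S_1,\ldots,S_k)$ has length $|\sigma|=k$ and operator
$A_\sigma=A_{S_k}\cdots A_{S_1}$. Given initial levels $\omega$ and a target
$v_\ast$, the water transport problem is to maximize $(A_\sigma\omega)_{v_\ast}$.
In the \emph{edge-only model}, every $S_i$ must be an edge.

Earlier work on this problem takes all capacities equal. It originates with
H\"aggstr\"om~\cite{Haggstrom2012} and H\"aggstr\"om and Hirscher~\cite{HH2015}.
Gollin et al.~\cite{GHH} and Vilkas~\cite{Vilkas2025} showed that the optimum
is attained, and Gollin et al.\ asked whether $2^n$ operations are always
enough \cite[Question~6.1]{GHH}. Tao and Yang~\cite{TY2026} obtained the bound
$n^{(2+o(1))n}$, and proved it for the whole convex hull of the strategy
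operators. They explicitly leave the edge-only model aside. Chen, Tao, and
Tao~\cite{CTT2026} found instances on trees that need $n-1$ operations.
Unequal capacities occur as Gibbs weights in thermodynamics. There Lostaglio
and Korzekwa~\cite{LK2022} treated the complete graph, and reduced
reachability from a given initial state to a list of sequences whose size
depends only on $n$. We extend the theorem of Tao and Yang to arbitrary
capacities and to the edge-only model, and show that the capacities must enter
the bound.

\subsection{Main results}

Following \cite{TY2026}, we work with the convex hulls
\[
 \PP_d(G,m)=\conv\{A_\sigma:|\sigma|\le d\},\qquad
 \PP(G,m)=\bigcup_{d\ge0}\PP_d(G,m);
\]
see \cite{HSF2017} for related hulls of reachable states. Let $L(G,m)$ be the
least $d$ for which $\PP_d(G,m)=\PP(G,m)$. With natural logarithms, put
\[
 K(G,m)=(2100\log N)^{n-1}\prod_{v\in V}m_v .
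\]

\begin{theorem}\label{thm:operators}
For every graph $G$ and all capacities $m_v\ge1$,
\[
 L(G,m)\le K(G,m).
\]
In particular, $\PP(G,m)$ is a polytope, and every water transport problem on
$(G,m)$ has an optimal strategy of length at most $K(G,m)$.
\end{theorem}

When all capacities equal $1$, the bound is $\exp(n\log\log n+O(n))$, so
Theorem~\ref{thm:operators} contains the main theorem of \cite{TY2026}.

A convex decomposition may introduce sets that the original strategy never
used. Our second result shows that an optimal strategy can be shortened by
deletions alone. Call $\sigma$ \emph{optimal} for a linear functional $\varphi$
on matrices if it maximizes $\varphi(A_\sigma)$ among all strategies.

\begin{theorem}\label{thm:subsequence}
Every strategy that is optimal for a linear functional $\varphi$ has a
subsequence that is optimal for $\varphi$, has length at most $K(G,m)$, and
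uses only sets that induce paths.
\end{theorem}

\begin{corollary}\label{cor:edges}
Let $\mathcal F$ be a family of connected sets containing all edges of $G$, for
instance $\mathcal F=E$. If the supremum of a linear functional over strategies
with sets in $\mathcal F$ is attained, then it is attained by such a strategy
of length at most $K(G,m)$.
\end{corollary}

One might hope to bound $L(G,m)$ in terms of $n$ alone. This fails already on
four vertices.

\begin{theorem}\label{thm:lower}
Let $\kappa\ge10^4$, and let $G$ have a vertex of degree at least three. Give
three of its neighbors capacity $\kappa$ and all other vertices capacity $1$.
Then
\[
 L(G,m)\ge\frac{\kappa}{100}.
\]
For $G=K_{1,3}$ this is sharp up to a logarithm: all capacities in
$[1,\kappa]$ satisfy $L(K_{1,3},m)=O(\kappa\log\kappa)$.
\end{theorem}

Thus the factor $\prod_vm_v$ in Theorem~\ref{thm:operators} cannot be replaced
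by $(\prod_vm_v)^c$ for any $c<1/3$. Two questions remain open. Our bound
exceeds $2^n$, so it does not settle \cite[Question~6.1]{GHH}. Also, the
functional used for Theorem~\ref{thm:lower} is not a single-target objective,
and we do not know whether the single-target problem has a bound free of the
capacities.

\subsection{Proof outline}

As in \cite{TY2026}, a long strategy is shortened at a place where it is close
to complete averaging. To find such a place, we select one threshold cut of the
current vector and wait until it is crossed. A cut with a heavy smaller side
guarantees little loss of energy, but the wait for it is correspondingly short.
Balancing these two effects produces the product of the capacities.

The decomposition near complete averaging adapts the tree cuts, non-cut
vertices, and total nonnegativity used by Tao and Yang. On paths we replace
their cone estimate with a covariance identity. Its equality case is what
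permits the deletions in Theorem~\ref{thm:subsequence}.

For Theorem~\ref{thm:lower}, a small tank carries water cyclically among three
large ones. A determinant shows that this circulation cannot be imitated by
averaging large tanks together.

\section{Shortening long strategies}\label{sec:shortening}

In this section we deduce Theorems~\ref{thm:operators} and
\ref{thm:subsequence} from a statement about three consecutive well-mixed
blocks.

\subsection{Local replacement}

Norms, operator norms, and adjoints refer to the inner product
\[
 \ip xy=\sum_vm_vx_vy_v .
\]
Then $A_S$ is the orthogonal projection onto the vectors that are constant on
$S$. Operations on one vertex do nothing, and we omit them from strategies.

A \emph{strategy on $U\subseteq V$} uses only subsets of $U$, and we may regard
its operator as acting on $\R^U$. Let $J_U$ be the orthogonal projection of
$\R^U$ onto the constants. Operators $X,Y$ of strategies on $U$ satisfy
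$XJ_U=J_UX=J_U$, and hence
\begin{equation}\label{eq:submult}
 \|XY-J_U\|\le\|X-J_U\|\,\|Y-J_U\|.
\end{equation}
For $|U|\ge2$, a \emph{mixed block on $U$} is a strategy $\tau$ on $U$ with
\[
 |\tau|\ge3,\qquad \|A_\tau-J_U\|\le N^{-4}.
\]
Such a block fixes no nonconstant vector of $\R^U$. Consequently it uses every
vertex of $U$, and $G[U]$ is connected.

A \emph{window} of a strategy is a run of consecutive operations. A set $U$ is
\emph{isolated} in the window if every set of the window lies inside $U$ or is
disjoint from $U$. The operations inside $U$ then form the \emph{trace} of the
window on $U$. They commute with the other operations of the window. So, if $X$
is the operator of the trace,
\begin{equation}\label{eq:replacement}
 A_\sigma=Y(X\oplus I)Z,
\end{equation}
where $Y$ and $Z$ are the operators of strategies made from the remaining
operations of $\sigma$. The right side is an affine function of $X$.

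We call $\sigma$ \emph{reducible} if the trace of some window on some isolated
set $U$ is a concatenation of three mixed blocks on $U$. Otherwise it is
\emph{irreducible}.

\begin{lemma}\label{lem:hereditary}
If $\sigma$ is irreducible, then so is the trace of any of its windows on any
isolated set.
\end{lemma}

\begin{proof}
Suppose that a trace on $U$ is reducible, as witnessed by its window $\tau$ and
a set $U'$. Mixed blocks use every vertex of $U'$, so $U'\subseteq U$. Take the
smallest window of $\sigma$ containing $\tau$. Its additional sets are disjoint
from $U$. Hence $U'$ is isolated in it and has the same trace, and $\sigma$ is
reducible.
\end{proof}

\subsection{The local problem}

The following proposition is proved in
Sections~\ref{sec:coordinates}--\ref{sec:path}.

\begin{proposition}\label{prop:local}
Let $P,Q,R$ be the operators of three mixed blocks on $U$, and let $\psi$ be an
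affine function of operators on $\R^U$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $RQP\in\PP_6(G[U],m)$.
\item If $RQP$ maximizes $\psi$ on $\PP(G[U],m)$, then so does $RP$ or $Q$.
\end{enumerate}
\end{proposition}

\subsection{Crossing a cut}

For $x\in\R^U$, define the energy $\En(x)=\|x-J_Ux\|^2$. No operation on $U$
increases it. The next lemma uses the first-crossing idea of
\cite{NOOT2009}, which also appears in \cite{TY2026}. Here we charge a single,
suitably chosen cut.

\begin{lemma}\label{lem:cut}
For every nonconstant $x\in\R^U$ there is a partition $U=U'\sqcup U''$ into
nonempty sets with the following property. Put
\[
 j=\min\{|U'|,|U''|\},\qquad \mu=\min\{m(U'),m(U'')\},\qquad
 \theta=\frac1{2\mu\,4^{j+1}}\le\frac1{32}.
\]
If a strategy $\tau$ on $U$ contains a set meeting both $U'$ and $U''$, then
\[
 \En(A_\tau x)\le(1-\theta)\En(x).
\]
\end{lemma}

\begin{proof}
Number the vertices of $U$ so that $x_1\le\cdots\le x_k$. For $1\le p<k$, let
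$U_p=\{1,\ldots,p\}$ and $g_p=x_{p+1}-x_p$, and let $j_p,\mu_p$ be the
parameters of the partition into $U_p$ and $U\setminus U_p$. We have
\[
 x=x_k\one-\sum_pg_p\one_{U_p},\qquad
 \En(\one_{U_p})=\frac{m(U_p)\,m(U\setminus U_p)}{m(U)}\le\mu_p .
\]
The triangle inequality gives $\En(x)^{1/2}\le\sum_pg_p\mu_p^{1/2}$. Each value
of $j_p$ occurs at most twice, so $\sum_p2^{-j_p-1}\le1$. Some $p$ therefore
satisfies
\[
 g_p\mu_p^{1/2}\ge2^{-j_p-1}\En(x)^{1/2}.
\]
Take $U'=U_p$, so that $g_p^2/2\ge\theta\En(x)$.

Let $S$ be the first set of $\tau$ meeting both sides, and let $z$ be the vector
just before it is averaged. Until then each side has been averaged only
internally, so $z\le x_p$ on $U'$ and $z\ge x_{p+1}$ on $U''$. Thus $S$ contains
two levels differing by at least $g_p$. Writing $\bar z$ for the weighted mean
on $S$, and using $m_v\ge1$, we obtain
\[
 \En(z)-\En(A_Sz)=\sum_{v\in S}m_v(z_v-\bar z)^2\ge\frac{g_p^2}2 .
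\]
The other operations do not increase the energy.
\end{proof}

\subsection{The uniform bound}

Set
\[
 \Lambda=2100\log N,\qquad K(U)=\Lambda^{|U|-1}\prod_{v\in U}m_v .
\]
Since $N\ge2$, we have $\Lambda>1400$. The recursion over the two sides of a
cut in the next proof is similar in spirit to Chazelle's analysis of the
$s$-energy~\cite{Chazelle}.

\begin{proposition}\label{prop:count}
An irreducible strategy on a nonempty set $U$ has length at most $K(U)-1$.
\end{proposition}

\begin{proof}
We use induction on $|U|$. If $|U|=1$, the strategy is empty. Let $|U|\ge2$ and
$K=K(U)$.

Consider a partition $U=U'\sqcup U''$, with $j,\mu,\theta$ defined as in
Lemma~\ref{lem:cut}. Since $\mu\le m(U')\le|U'|\prod_{v\in U'}m_v$ and
$j\le|U'|$,
\[
 \mu\,4^{j+1}K(U'')\le4|U'|\Bigl(\frac4\Lambda\Bigr)^{|U'|}K
 \le\frac{16K}\Lambda .
\]
The same holds with the sides exchanged. Therefore
\begin{equation}\label{eq:balance}
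 K(U')+K(U'')\le\frac{64\,\theta K}{\Lambda}.
\end{equation}

Suppose that $\sigma$ is an irreducible strategy on $U$ with $|\sigma|>K-1$.
We claim that every window $\tau$ of length $t=\lceil K/4\rceil$ is a mixed
block on $U$. Certainly $t\ge3$. Fix $x\in\R^U$, and assume that $A_\tau x$ is
not constant. Divide $\tau$ into stages as follows. At the start of a stage,
apply Lemma~\ref{lem:cut} to the current vector. End the stage with the first
operation meeting both sides of the resulting partition, or with the end of
$\tau$ if there is no such operation.

Before that operation, $U'$ and $U''$ are isolated. Their traces are
irreducible by Lemma~\ref{lem:hereditary}. By induction and
\eqref{eq:balance}, the length of the stage is at most
\[
 (K(U')-1)+(K(U'')-1)+1\le\frac{64\,\theta K}\Lambda .
\]
Let $\Theta$ be the sum of the parameters $\theta$ over all stages except the
last. Adding the lengths of the stages gives
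\[
 \frac K4\le\frac{64K}{\Lambda}\Bigl(\Theta+\frac1{32}\Bigr),
 \qquad\text{so}\qquad
 \Theta\ge\frac\Lambda{256}-\frac1{32}\ge8\log N .
\]
Every stage except possibly the last contains a crossing. By
Lemma~\ref{lem:cut},
\[
 \En(A_\tau x)\le e^{-\Theta}\En(x)\le N^{-8}\En(x).
\]
This inequality is trivial when $A_\tau x$ is constant. Hence
$\|A_\tau-J_U\|\le N^{-4}$, which proves the claim.

Finally, $3t\le K-1$ because $K\ge16$. So $\sigma$ begins with three mixed
blocks on $U$, contrary to irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operators}, assuming
Proposition~\ref{prop:local}]
A reducible strategy has a trace consisting of three mixed blocks, hence of at
least nine operations. By Proposition~\ref{prop:local}(a) and
\eqref{eq:replacement}, its operator is a convex combination of operators of
shorter strategies. By induction on the length, every strategy operator is a
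convex combination of operators of irreducible strategies. These have length at
most $K(V)=K(G,m)$ by Proposition~\ref{prop:count}. The last assertion follows
because $A\mapsto(A\omega)_{v_\ast}$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subsequence}, assuming
Propositions~\ref{prop:local} and \ref{prop:interior}]
Let $\sigma$ be a shortest optimal subsequence of the given strategy. Suppose
that it is reducible, with trace operator $RQP$ on $U$. In the notation of
\eqref{eq:replacement}, the affine function
\[
 \psi(X)=\varphi\bigl(Y(X\oplus I)Z\bigr)
\]
is maximized on $\PP(G[U],m)$ at $RQP$. By Proposition~\ref{prop:local}(b), we
can delete the middle block or the two outer blocks and remain optimal. This
contradicts the choice of $\sigma$. So $\sigma$ is irreducible and
$|\sigma|\le K(G,m)$.

Now suppose that some set $S$ of $\sigma$ does not induce a path. Apply
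\eqref{eq:replacement} to that one operation, with $U=S$. The resulting $\psi$
is maximized at $J_S$. By Proposition~\ref{prop:interior} below, $J_S$ is a
relative interior point of $\PP(G[S],m)$, so $\psi$ is constant there. In
particular $\psi(I)=\psi(J_S)$, and the operation can be deleted, again a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Let $S$ be connected, and let $T$ be the operator that averages the edges of a
spanning tree of $G[S]$ one after another. A vector of $\R^S$ whose norm is
preserved by $T$ is fixed by each of these projections, and so is constant.
Thus $\|T-J_S\|<1$ and $T^k\to J_S$. It follows that restricting strategies to
$\mathcal F$ does not change the supremum of a linear functional. A strategy in
$\mathcal F$ attaining it is therefore optimal among all strategies, and
Theorem~\ref{thm:subsequence} applies.
\end{proof}

\section{Weighted cut coordinates}\label{sec:coordinates}

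We turn to Proposition~\ref{prop:local}. In
Sections~\ref{sec:coordinates}--\ref{sec:path} we write $G$, $V$, $n$, $J$ for
the connected graph $G[U]$, its vertex set, its order, and $J_U$. We retain the
original value of $N$ and put $W=m(V)$, so that $2\le n\le W\le N$. This section
and the next are weighted versions of \cite[Sections~3 and~4]{TY2026}.

\subsection{Rank-one operators}

Let $u\otimes w$ denote the operator $z\mapsto\ip wz\,u$. Suppose that $S$ and
$S^c=V\setminus S$ are both nonempty and connected. Put
\[
 u_S=\one_S-\frac{m(S)}W\one,\qquad
 s_S=\|u_S\|^2=\frac{m(S)m(S^c)}W,\qquad E_S=A_SA_{S^c}.
\]
The operator $E_S$ is the orthogonal projection onto the span of $\one$ and
$u_S$. Hence $E_S=J+s_S^{-1}u_S\otimes u_S$, and for any such sets
$S_1,\ldots,S_r$,
\begin{equation}\label{eq:product}
 E_{S_1}\cdots E_{S_r}
 =J+\frac{\ip{u_{S_1}}{u_{S_2}}\cdots\ip{u_{S_{r-1}}}{u_{S_r}}}
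         {s_{S_1}\cdots s_{S_r}}\;u_{S_1}\otimes u_{S_r}.
\end{equation}

\subsection{Expansion along a spanning tree}

Fix a spanning tree of $G$. For each of its edges $e=vw$, let $S_e$ be the
component containing $v$ when $e$ is removed from the tree. Abbreviate
$u_{S_e},s_{S_e},E_{S_e}$ to $u_e,s_e,E_e$, and set
\[
 d_e=\frac{\one_{\{v\}}}{m_v}-\frac{\one_{\{w\}}}{m_w}.
\]
Then $\ip{d_e}z=z_v-z_w$ and $\|d_e\|^2\le2$. Only the tree edge $f$ leaves
$S_f$, so $\ip{d_e}{u_f}=\delta_{ef}$. Thus $(d_e)$ and $(u_e)$ are dual bases
of $\one^\perp$, and
\[
 I-J=\sum_eu_e\otimes d_e=\sum_fd_f\otimes u_f .
\]

Let $\Acal$ be the affine space of operators $X$ with $XJ=JX=J$. It contains all
strategy operators. For $X\in\Acal$ we have $X-J=(I-J)X(I-J)$, which gives
\begin{equation}\label{eq:expand}
 X-J=\sum_{e,f}B_{ef}(X)\,u_e\otimes u_f,\qquad
 B_{ef}(X)=\ip{d_e}{Xd_f},\qquad |B_{ef}(X)|\le2\|X-J\|.
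\end{equation}

\begin{lemma}\label{lem:decompose}
Let $X\in\Acal$ with $\|X-J\|\le N^{-6}$. Suppose that whenever
$B_{ef}(X)\ne0$, some strategy of length at most six has operator
\[
 T_{ef}=J+c_{ef}\,u_e\otimes u_f,\qquad
 c_{ef}B_{ef}(X)>0,\qquad |c_{ef}|\ge N^{-3}.
\]
Then $X$ is a convex combination of $J$ and these operators $T_{ef}$ in which
all coefficients are positive. In particular, $X\in\PP_6(G,m)$.
\end{lemma}

\begin{proof}
For the pairs in question, let $\lambda_{ef}=B_{ef}(X)/c_{ef}>0$. By
\eqref{eq:expand},
\[
 X=J+\sum\lambda_{ef}(T_{ef}-J),\qquad
 \sum\lambda_{ef}\le2(n-1)^2N^{-3}<1 .
\]
The operator $J=A_V$ takes one operation.
\end{proof}

\section{Graphs other than paths: both signs}\label{sec:nonpath}

When $G$ is not a path, the hypothesis of Lemma~\ref{lem:decompose} holds for
every sign pattern.

\begin{proposition}\label{prop:interior}
If $G$ is connected and is not a path, then every $X\in\Acal$ with
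$\|X-J\|\le N^{-6}$ belongs to $\PP_6(G,m)$.
\end{proposition}

\begin{proof}
Either $G$ is a cycle, or it has a vertex of degree at least three and hence a
spanning tree with at least three leaves. In both cases there are three
vertices $a$ for which $G-a$ is connected. For such a vertex write $u_a,s_a,E_a$
for $u_{\{a\}},s_{\{a\}},E_{\{a\}}$. The operator $E_a=A_{V\setminus\{a\}}$
takes one operation, and $s_a\le m_a$. For any cut $S$ as in
Section~\ref{sec:coordinates},
\begin{equation}\label{eq:singleton}
 \frac{\ip{u_a}{u_S}}{s_S}=
 \begin{cases}
 m_a/m(S),&a\in S,\\
 -m_a/m(S^c),&a\notin S.
 \end{cases}
\end{equation}

Fix tree edges $e,f$. Two of the three vertices, say $a$ and $b$, lie on the
same side of $S_f$. By \eqref{eq:product} and \eqref{eq:singleton},
\[
 E_eE_aE_f=J+c\,u_e\otimes u_f,\qquad
 |c|\ge\frac{m_a^2}{W^2s_a}\ge N^{-2}.
\]
Likewise $E_eE_aE_bE_f=J+c'\,u_e\otimes u_f$, where
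\[
 \frac{c'}c
 =\frac{\ip{u_a}{u_b}}{s_b}\cdot\frac{\ip{u_b}{u_f}}{\ip{u_a}{u_f}}
 =-\frac{m_a}{W-m_b}\cdot\frac{m_b}{m_a}\le-\frac1N .
\]
So $c$ and $c'$ have opposite signs and absolute values at least $N^{-3}$. Both
products take at most six operations, and Lemma~\ref{lem:decompose} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $G$ is not a path]
By \eqref{eq:submult}, $\|RQP-J\|\le N^{-12}<N^{-6}$. Thus $RQP$ lies in the
interior of $\PP_6(G,m)$ relative to $\Acal$, which proves (a). An affine
function maximized at such a point is constant on $\Acal$, which proves (b).
\end{proof}

\section{Paths: a covariance inequality}\label{sec:path}

Let $G$ be the path $1,\ldots,n$, and index its edges by $1\le p<n$, with
$S_p=\{1,\ldots,p\}$. For $p\le q$ we have $\ip{u_p}{u_q}=m(S_p)m(S_q^c)/W$. By
\eqref{eq:product}, for all $p$ and $q$,
\begin{equation}\label{eq:positive}
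 E_pE_q=J+c_{pq}\,u_p\otimes u_q,\qquad
 c_{pq}=\frac{W}{m(S_{\max(p,q)})\,m(S^c_{\min(p,q)})}\ge\frac1N .
\end{equation}
This supplies only the positive sign, so we must show that the coordinates
$B_{pq}(RQP)$ are nonnegative.

\subsection{The two-factor inequality}

As observed in \cite{TY2026} for equal capacities, all $2\times2$ minors of a
strategy operator on a path are nonnegative. Indeed, $A_S$ is block diagonal,
with identity blocks and one positive block of rank one, and the property
passes to products by the Cauchy--Binet formula.

\begin{lemma}\label{lem:two-factor}
Let $X,Y$ be strategy operators on the path with $\|X-J\|,\|Y-J\|\le N^{-4}$.
Then $B_{pq}(XY)\ge0$, with equality if and only if $X^*d_p=0$ or $Yd_q=0$.
\end{lemma}

\begin{proof}
Put $\pi_v=m_v/W\ge1/N$, and define $k_X(v,w)=X_{vw}/\pi_w$ and similarly $k_Y$.
The vectors $\one_{\{v\}}/m_v$ have norm at most one, so
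\[
 |k_X(v,w)-1|
 =W\bigl|\ip{\one_{\{v\}}/m_v}{(X-J)\one_{\{w\}}/m_w}\bigr|
 \le\eta:=\frac1{4N}.
\]
The same bound holds for $k_Y$. Define
\[
 \alpha_v=k_X(p+1,v),\quad f_v=\frac{k_X(p,v)}{\alpha_v}-1,\qquad
 \beta_v=k_Y(v,q+1),\quad g_v=\frac{k_Y(v,q)}{\beta_v}-1 .
\]
Then $W(X^*d_p)_v=\alpha_vf_v$ and $W(Yd_q)_v=\beta_vg_v$. Since
$XJ=JY=J$,
\[
 \sum_v\pi_v\alpha_v=\sum_v\pi_v\beta_v=1,\qquad
 \sum_v\pi_v\alpha_vf_v=\sum_v\pi_v\beta_vg_v=0 .
\]
Nonnegativity of the minors makes $f$ and $g$ nonincreasing. Hence
$|f_v|\le\Delta_f:=f_1-f_n$ and $|g_v|\le\Delta_g:=g_1-g_n$ for all $v$.

Let $\nu_v=\pi_v\alpha_v\beta_v$ and write $\nu(h)=\sum_v\nu_vh_v$. Then
$W B_{pq}(XY)=\nu(fg)$, and
\[
 |\nu(f)|=\Bigl|\sum_v\pi_v\alpha_v(\beta_v-1)f_v\Bigr|\le\eta\Delta_f .
\]
In the same way $|\nu(g)|\le\eta\Delta_g$. We now use Chebyshev's identity
\[
 \nu(\one)\,\nu(fg)=\nu(f)\nu(g)+\sum_{v<w}\nu_v\nu_w(f_v-f_w)(g_v-g_w).
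\]
Every term of the last sum is nonnegative. Keeping only $(v,w)=(1,n)$ gives
\[
 \nu(\one)\,\nu(fg)\ge\Bigl(\frac{(1-\eta)^4}{N^2}-\eta^2\Bigr)\Delta_f\Delta_g
 \ge\frac{\Delta_f\Delta_g}{2N^2},
\]
because $\eta\le1/8$. So $B_{pq}(XY)>0$ unless $f=0$ or $g=0$, that is, unless
$X^*d_p=0$ or $Yd_q=0$. In those cases $B_{pq}(XY)=\ip{X^*d_p}{Yd_q}=0$.
\end{proof}

\subsection{Deleting a block}

\begin{proof}[Proof of Proposition~\ref{prop:local} when $G$ is a path]
By \eqref{eq:submult}, Lemma~\ref{lem:two-factor} applies to the pair $(R,QP)$.
Thus all $B_{pq}(RQP)$ are nonnegative. Let $\mathcal I$ be the set of pairs
$(p,q)$ for which this coordinate is positive. By \eqref{eq:positive} and
Lemma~\ref{lem:decompose}, $RQP$ is a convex combination, with positive
coefficients, of $J$ and the operators $E_pE_q$ with $(p,q)\in\mathcal I$. This
proves (a).

Suppose that $RQP$ maximizes $\psi$. Then so does each operator in this
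combination. Consequently $\psi$ takes its maximum value on the whole affine
space
\[
 \Acal'=J+\operatorname{span}\{u_p\otimes u_q:(p,q)\in\mathcal I\}.
\]
If $Q=J$, then $Q$ is a maximizer and we are done.

Otherwise $Q^*d_r\ne0$ for some $r$, and we show that $RP\in\Acal'$. Suppose
that $B_{pq}(RP)\ne0$. Then $R^*d_p\ne0$ and $Pd_q\ne0$.
Lemma~\ref{lem:two-factor} for the pair $(Q,P)$ gives $\ip{d_r}{QPd_q}>0$, so
$QPd_q\ne0$. The same lemma for $(R,QP)$ now gives $(p,q)\in\mathcal I$. By
\eqref{eq:expand}, $RP\in\Acal'$. This proves (b).
\end{proof}

Theorems~\ref{thm:operators} and \ref{thm:subsequence} are now proved.

\section{A four-vertex lower bound}\label{sec:lower}

Let $c$ be a vertex of capacity $1$ with three neighbors of capacity
$\kappa\ge10^4$. We call these neighbors \emph{heavy} and index them by
$i\in\mathbb Z/3\mathbb Z$. They may be adjacent to one another. Until the final
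proof, we work on the graph induced by these four vertices. For a strategy
operator $X$, define
\[
 f(X)=\sum_iX_{i+1,i},\qquad g(X)=\sum_iX_{i-1,i},\qquad \varphi=f-60g .
\]
We refer to the entries in $f$ as \emph{forward} and to those in $g$ as
\emph{backward}.

\subsection{A circulating strategy}

\begin{lemma}\label{lem:circulate}
Some strategy operator $X$ satisfies $\varphi(X)>1/100$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(\kappa+1)$ and $r=\lceil(\kappa+1)/125\rceil$. Then
$\rho=r\varepsilon$ lies in $[0.008,0.0081]$. Repeat the three operations
$\{c,1\},\{c,2\},\{c,3\}$ in this order $r$ times, and let $R_v$ be row $v$ of the
current operator. The operation $\{c,i\}$ replaces both $R_i$ and $R_c$ by
$(1-\varepsilon)R_i+\varepsilon R_c$. Hence every operation except the first
acts on the heavy rows by
\[
 R_i\longleftarrow(1-\varepsilon)R_i+\varepsilon R_{i-1}.
\]

At all times the heavy diagonal entries are at least
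$(1-\varepsilon)^r\ge1-\rho$, and the forward entries are at most $\rho$. An
update of $R_i$ adds to its backward entry at most $\varepsilon$ times the
forward entry of $R_{i-1}$, and the first operation adds nothing to it. So the
final backward entries are at most $\rho^2$. Each forward entry receives at
least $r-1$ contributions of size at least $\varepsilon(1-\rho)$. Each
contribution is later multiplied by a total factor of at least $1-\rho$.
Therefore
\[
 \varphi(X)\ge3\bigl((\rho-\varepsilon)(1-\rho)^2-60\rho^2\bigr)
 \ge3\bigl(0.0079\cdot0.9919^2-60\cdot0.0081^2\bigr)>\frac1{100}.\qedhere
\]
\end{proof}

\subsection{A determinant obstruction}

\begin{lemma}\label{lem:determinant}
If a strategy uses a set containing two heavy vertices, then its operator $X$
satisfies $\varphi(X)<0$.
\end{lemma}

\begin{proof}
For any strategy operator $T$, let $\widehat T$ be its $3\times3$ block on the
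heavy vertices. The entries of $T$ are nonnegative, its rows sum to $1$, and
$\sum_vm_vT_{vw}=m_w$. It follows that $\sum_iT_{ic}\le1/\kappa$ and that all row
and column sums of $\widehat T$ lie in $[1-1/\kappa,1]$. For two strategy
operators,
\[
 \widehat{TT'}-\widehat T\,\widehat{T'}=(T_{ic}T'_{cj})_{i,j}
\]
is a nonnegative matrix whose entries sum to at most $1/\kappa$.

Write $X=X_2A_SX_1$, where $S$ contains two heavy vertices. Then $\widehat X$
differs from $\widehat X_2\widehat A_S\widehat X_1$ by a nonnegative matrix whose
entries sum to at most $2/\kappa$. The latter product is singular, since
$\widehat A_S$ has two equal rows. The absolute value of a determinant is at
most the product of the $\ell^1$ norms of the rows. Changing one row at a time,
we get
\begin{equation}\label{eq:small-det}
 \det\widehat X\le\frac2\kappa .
\end{equation}

Suppose that $g=g(X)\le1/20$, and put $\xi=g+1/\kappa\le0.0501$. Let
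$a_i=X_{ii}$ and $b_i=X_{i+1,i}$. The column and row sums show that $a_i+b_i$ and
$a_{i+1}+b_i$ lie in $[1-\xi,1]$. So any two of the $a_i$ differ by at most
$\xi$, as do any two of the $b_i$. Moreover $\max\{a_1,b_1\}\ge(1-\xi)/2$. The
three negative terms of $\det\widehat X$ contain the three backward entries, one
each. Hence
\[
 \det\widehat X\ge a_1a_2a_3+b_1b_2b_3-g
 \ge\Bigl(\frac{1-3\xi}2\Bigr)^3-\frac1{20}>0.02,
\]
contradicting \eqref{eq:small-det}. Thus $g(X)>1/20$, while $f(X)\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $G$ have four vertices, and let $|\sigma|<\kappa/100$. If $\sigma$ uses
a set with two heavy vertices, then $\varphi(A_\sigma)<0$ by
Lemma~\ref{lem:determinant}. Otherwise it uses only the edges $\{c,i\}$, each of
which increases $f$ by at most $1/(\kappa+1)$. In both cases
$\varphi(A_\sigma)<1/100$. So the operator $X$ of Lemma~\ref{lem:circulate} is not
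a convex combination of operators of such strategies.

In a larger graph, extend $X$ by the identity. In any convex decomposition of
$X$, every term has diagonal entry $1$ at each additional vertex $w$. Such a term
never averages $w$, because the first operation containing $w$ would strictly
reduce the norm of $\one_{\{w\}}$. The decomposition therefore takes place on the
four vertices, and $L(G,m)\ge\kappa/100$.

It remains to prove the upper bound for $K_{1,3}$. On a path with at most three
vertices, any three consecutive operations form a convex combination of shorter
strategies. This is clear if one of them averages the whole path or two
successive ones coincide. Otherwise they are $A,A',A$ for the two edges of a
three-vertex path. Both are rank-one projections on $\one^\perp$, so
$AA'A=J+\gamma(A-J)$ with $0\le\gamma\le1$.

Now take a strategy on $K_{1,3}$ whose operator is not a convex combination of
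operators of shorter strategies. It is irreducible by
Proposition~\ref{prop:local}(a). A window that does not cross a given partition
acts only on the side containing the center, which induces a path with at most
three vertices. Hence each stage in the proof of Proposition~\ref{prop:count}
has at most three operations, and its parameter satisfies $\theta\ge1/(128N)$.
Every window of length $3\lceil1024N\log N\rceil+3$ is therefore a mixed block.
The strategy cannot contain three consecutive such windows, so its length is
$O(N\log N)$. Since $N\le4\kappa$, the theorem follows.
\end{proof}

\end{document}
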